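# Quantum separation of variables on a non-hyperelliptic curve

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper is about the classical and quantum systems attached to the algebraic curve

$$\Phi(\xi,Y)=4Y^2E[t,t^*]-S[t,t^*]=0,\qquad t=\xi+\delta Y,\quad t^*=\xi-\delta Y. \tag{1.1}$$

Here $\delta\ne0$, $S$ is a nonzero polynomial of degree at most six, and $E(t)=\alpha t^2+e_2t+e_1$. The brackets denote the polar forms

$$S[t,t+h]=S(t)+\tfrac h2S'(t)+\tfrac{h^2}{10}S''(t)+\tfrac{h^3}{120}S'''(t),\qquad E[t,t+h]=E(t)+\tfrac h2E'(t).$$

They are symmetric, as one sees by taking $S=(t-c)^6$ and $E=(t-c)^2$. In the variables $\xi$ and $\eta=tt^*$, equation (1.1) is a plane cubic. The curve covers this cubic twice and in general has genus 4.

Put $r=x-y$, $w_1=\sqrt{S(x)}$, $w_2=\sqrt{S(y)}$. By the *mirror image* of a formula we mean the result of exchanging $x\leftrightarrow y$ and the indices $1\leftrightarrow2$. Let

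$$U_1=4S(x)p_1^2+\frac{2\delta w_1w_2}{r}p_2-\frac{\delta^2}{40}\sigma_1-\alpha x^2,\qquad \sigma_1=S''(x)-\frac{10S'(x)}r+\frac{30S(x)}{r^2},$$

and let $U_2,\sigma_2$ be the mirror images. The functions

$$H=\frac{xU_2-yU_1}{r},\qquad K=\frac{U_1-U_2}{r} \tag{1.2}$$

form the commuting pair of Marikhin and Sokolov [1], with $x=s_1$, $y=s_2$. Their theorem states that the Hamilton–Jacobi equations $H=e_1$, $K=e_2$ are solved by

$$\tilde S=\frac14\sum_{n=1}^3\left[\delta\,\operatorname{arctanh}\frac{\xi_n-\frac12(x+y)}{\delta Y_n}-\int^{\xi_n}\frac{d\xi}{Y}\right]. \tag{1.3}$$

The three points $M_n=(\xi_n,Y_n)$ of (1.1) lie over the intersection of the cubic with the line

$$\eta=(x+y)\xi-xy,\qquad\text{that is,}\qquad \delta^2Y^2=(\xi-x)(\xi-y). \tag{1.4}$$

Our main result (Theorem 1) is an exact quantum version of (1.3). For arbitrary $S,\alpha,\delta,\hbar$, it expresses all joint eigenfunctions of the quantized pair through one ordinary differential equation of third order, whose symbol is the curve (1.1). Formula (1.3) is recovered as $\hbar\to0$. The eigenvalues are arbitrary; we do not discuss their selection by boundary conditions.

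The second result (Theorem 2) shows that the three points in (1.3) cannot be replaced by two. If $S$ has six distinct roots, the pair (1.2) has no separation of variables in algebraic coordinates, even if these may depend on the momenta.

The method of [1] was extended to other classical pairs in [2]. Separations of variables for the classical Clebsch and Manakov models, where $\deg S\le4$, were found later (see [3, 4] and references there). By Theorem 2, algebraic separations of this kind do not extend to the general sextic.

Quantum pairs with magnetic terms were constructed and studied in [5, 6, 7, 8], and [9] points out the difficulty of separating variables for them. The quantum Schottky–Manakov top is a two-site elliptic Gaudin model, for which a different separation is given in [10]. In other coordinates our eigenvalue equations are the Wilczynski system of Finikov's surfaces with three-parameter projective deformations [11, §3]. The link between deformable surfaces and magnetic Schrödinger operators is due to Ferapontov [6]. Thus Proposition 1 is essentially known, and the Wronskians of Proposition 2 are the classical first terms of the Godeaux sequence [11]. We know of no earlier integration of the system for general $S$ and $\delta$. The proof of Theorem 2 borrows an idea from Serre's example of a surface not dominated by a product of curves (see [12]).

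Sections 2–3 contain the quantum separation, Section 4 its classical limit, and Section 5 the impossibility theorem. In Section 6 we specialize to the tops.

## 2. Equations for eigenfunctions

Let $D_1=w_1\partial_x$, $D_2=w_2\partial_y$. We quantize by $p_1\to\hbar\partial_x$, $p_2\to\hbar\partial_y$ with a complex $\hbar\neq0$:

$$\hat U_1=4\hbar^2D_1^2+\frac{2\delta\hbar w_1w_2}{r}\Big(\partial_y-\frac1{2r}\Big)-\frac{\delta^2}{40}\sigma_1+\frac{\hbar^2}{10}S''(x)-\alpha x^2 .$$

The operator $\hat U_2$ is the mirror image, and $\hat H,\hat K$ are given by (1.2) with the functions standing on the left. Put

$$\nu=\frac{\delta}{2\hbar},\qquad \mathcal E=\frac E{\hbar^2},\qquad b=\frac{\nu w_1}r,\qquad c=\frac{\nu w_2}r,\qquad m=\frac{\nu w_1w_2}{r^2},$$

so that $D_2b=-D_1c=m$. The mirror exchange sends $b$ to $-c$. The equations $\hat H\psi=e_1\psi$, $\hat K\psi=e_2\psi$ become

$$D_1^2\psi=-bD_2\psi+P\psi,\qquad D_2^2\psi=cD_1\psi+Q\psi, \tag{2.1}$$

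where $P=V_1+m/2$, $Q=V_2+m/2$, and

$$V_1=\frac{\nu^2\sigma_1-S''(x)}{40}+\frac{\mathcal E(x)}4,\qquad V_2=\frac{\nu^2\sigma_2-S''(y)}{40}+\frac{\mathcal E(y)}4 .$$

We take $x\neq y$ in a disc $\Omega$ free of zeros of $S$ and use the same branch of $\sqrt S$ for $w_1$ and $w_2$. The other branch of $w_1w_2$ corresponds to $\nu\to-\nu$. Solutions elsewhere are obtained by analytic continuation. For fixed $S,\mathcal E$, denote the space of solutions of (2.1) by $\Psi_\nu$, and write

$$(\psi_0,\psi_1,\psi_2,\psi_3)=(\psi,\ D_1\psi,\ D_2\psi,\ D_1D_2\psi).$$

**Proposition 1.** *The space $\Psi_\nu$ has dimension four. The determinant $W$ formed by the vectors $(\psi_0,\dots,\psi_3)$ of four solutions is constant. The operators $\hat H$ and $\hat K$ commute.*

**Proof.** Differentiating (2.1), we get

$$D_1\psi_3=(P-m)\psi_2-bc\,\psi_1+(D_2P-bQ)\psi_0 \tag{2.2}$$

and its mirror image. This closes a first order system for $(\psi_0,\dots,\psi_3)$. Its matrices are traceless, so $W$ is constant.

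The only compatibility condition is $D_2(D_1\psi_3)=D_1(D_2\psi_3)$. The coefficients of $\psi_3$ in it agree. Those of $\psi_2$ and $\psi_1$ give

$$2D_2V_1=bm-D_1(bc) \tag{2.3}$$

and its mirror image. Both sides of (2.3) equal $\nu^2w_2\big(3S(x)/r^3-S'(x)/(2r^2)\big)$.

The coefficient of $\psi_0$ requires that $\Theta=D_2^2P-2mQ-bD_2Q$ be its own mirror image. Now $\Theta$ is the sum of

$$D_2^2V_1-m^2-\tfrac12bD_2m=-\tfrac12m^2-\tfrac12D_1D_2(bc)$$

and

$$\tfrac12D_2^2m-2mV_2-bD_2V_2=m\Big(\frac{3(1-\nu^2)}{r^2}S[y,x]-\frac12\mathcal E[y,x]\Big).$$

The first equality follows from (2.3). The second is obtained by expansion, using $r\partial_y\sigma_2+2\sigma_2=120\,S[y,x]/r^2$. Both expressions are symmetric, so the system is compatible.

By induction on the order, any differential operator is a finite sum $\sum C_{ij}\hat H^i\hat K^j$, where each $C_{ij}$ is a combination of $1,D_1,D_2,D_1D_2$ with variable coefficients. The commutator $[\hat H,\hat K]$ annihilates joint eigenfunctions with arbitrary eigenvalues and arbitrary Cauchy data. Hence all its $C_{ij}$ vanish. ∎

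Instead of solving (2.1) directly, we solve the equations for Wronskians. For two solutions $\psi,\tilde\psi$ put

$$[ij]=\psi_i\tilde\psi_j-\psi_j\tilde\psi_i,\qquad f=[01],\qquad g=[02].$$

**Proposition 2.** *One has $f=rg_y/\nu$. The map $\psi\wedge\tilde\psi\mapsto g$ is an isomorphism of $\Lambda^2\Psi_\nu$ onto the solution space of*

$$r(rg_y)_x+\nu^2g=0,\qquad Rg=0, \tag{2.4}$$

*where*

$$\begin{aligned}Rg={}&S(x)g_{xxx}+\tfrac32S'(x)g_{xx}+\big(\tfrac12S''(x)-4V_1\big)g_x-2(\partial_xV_1)g\\&+S(y)g_{yyy}+\Big(\tfrac12S'(y)-\frac{3S(y)}r\Big)g_{yy}+\Big(\frac{3S(y)}{r^2}-4V_2\Big)g_y .\end{aligned}$$

**Proof.** Equations (2.1), (2.2) give

$$\begin{gathered}D_1f=-bg,\qquad D_2g=cf,\qquad D_1g=[03]+[12],\qquad D_2f=[03]-[12],\\ D_1^2g=2V_1g-bcf+2[13],\qquad D_2^2f=2V_2f-bcg+2[23],\\ D_1[13]=-b[23]+V_1D_1g+\tfrac m2D_2f-(D_2P-bQ)f .\end{gathered} \tag{2.5}$$

The first two relations yield $f=rg_y/\nu$ and the first equation of (2.4). Eliminating $[13]$ and $[23]$ from the last three and using (2.3), we find

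$$D_1^3g-4V_1D_1g-2(D_1V_1)g+bD_2^2f-mD_2f+(D_2m-4bV_2)f=0 .$$

After the substitution $f=rg_y/\nu$ this is $w_1Rg=0$.

If $g=0$ for some bivector, then all $[ij]$ vanish by (2.5). So the map is injective. On the other hand, (2.4) expresses every derivative of $g$ through $g,g_x,g_y,g_{xx},g_{yy},g_{xxx}$. Its solution space therefore has dimension at most $6=\dim\Lambda^2\Psi_\nu$. ∎

Note that system (2.4) depends only on $\nu^2$.

## 3. Separation of variables

The first equation of (2.4) is of Euler–Poisson–Darboux type. Its classical Poisson solution is

$$I_a\chi=\frac{r^{-a}}{B(a+1,a)}\int_y^x\chi(t)\,(x-t)^{a-1}(t-y)^a\,dt,\qquad a=\pm\nu, \tag{3.1}$$

where $\chi$ is holomorphic in $\Omega$ and $B$ is the beta function. Setting $t=y+ur$, we get $I_a\chi=r^aG(x,y)$, where $G$ is holomorphic in $\Omega\times\Omega$ and, near the diagonal,

$$G(x,y)=\sum_{k\ge0}\frac{(a+1)_k}{(2a+1)_k}\frac{r^k}{k!}\chi^{(k)}(y). \tag{3.2}$$

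The integral converges for $\operatorname{Re}a>0$. It continues analytically to all $a$ with $2a\notin\{0,-1,-2,\dots\}$, and we call such $a$ *admissible*. At least one of the numbers $\pm\nu$ is admissible.

Consider the ordinary differential operator

$$\begin{aligned}L_a={}&S\,\partial_t^3+\frac{2a+3}{2}S'\partial_t^2+\frac{(2a+3)(2a+2)}{10}S''\partial_t\\&+\frac{(2a+3)(2a+2)(2a+1)}{120}S'''-\mathcal E\,\partial_t-\frac{2a+1}2\mathcal E' .\end{aligned} \tag{3.3}$$

**Proposition 3.** *Let $a=\pm\nu$ be admissible. Then $I_a\chi$ satisfies the first equation of (2.4), and*

$$R\,I_a\chi=I_aL_a\chi. \tag{3.4}$$

**Proof.** By analyticity we may take $\operatorname{Re}a$ large and differentiate under the integral. The kernel $k=r^{-a}(x-t)^{a-1}(t-y)^a$ satisfies

$$rk_y=-a\,r^{-a}(x-t)^a(t-y)^{a-1},\qquad r(rk_y)_x=-a^2k. \tag{3.5}$$

This proves the first claim.

To prove (3.4) we use Möbius covariance. A function has *degree* $d$ if matrices of $SL_2$ near the identity act on it by

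$$F(t)\mapsto(g_{21}t+g_{22})^dF\Big(\frac{g_{11}t+g_{12}}{g_{21}t+g_{22}}\Big).$$

Functions of several variables have a degree in each variable. Give $S$ and $\mathcal E$ the degrees $6$ and $2$.

Since $x-y$ is invariant of degree $(1,1)$, the kernel $k$ is invariant of degree $(-1,0,2a-1)$ in $(x,y,t)$. Hence $I_a$ is covariant from degree $-2a-1$ to degree $(-1,0)$.

For $F$ of degree $n$ and $\chi$ of degree $d$, the transvectant

$$(F,\chi)_l=\sum_{j=0}^l(-1)^j\binom lj\frac{(d-l+1)_j}{n(n-1)\cdots(n-j+1)}F^{(j)}\chi^{(l-j)}$$

is covariant of degree $n+d-2l$ [13]. For $d=-2a-1$ we have $L_a\chi=(S,\chi)_3-(\mathcal E,\chi)_1$. For $g$ of degree $(-1,0)$ we have

$$Rg=(S,g)^x_3-\Big(\mathcal E(x)+\frac{\nu^2}{10}\sigma_1,\,g\Big)^x_1+r^{-3/2}\big(S,\,r^{3/2}g_y\big)^y_2+\Big(\frac{3-4\nu^2}{40}\sigma_2-\mathcal E(y)\Big)g_y ,$$

where the superscript shows the variable of differentiation. Here $g_y$ has degree $(-1,-2)$. The function $r^2\sigma_1/30$ is the polar form of $S$ of degree $(4,2)$, so $\sigma_1$ has degree $(2,0)$; likewise $\sigma_2$ has degree $(0,2)$.

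Thus both sides of (3.4) are covariant. They are also linear in the pair $(S,\mathcal E)$. The transforms of $S=1$ span all sextics, and those of $\mathcal E=1$ span all quadratics. So two cases suffice.

For $(S,\mathcal E)=(0,1)$ we have $R=-(\partial_x+\partial_y)$ and $L_a=-\partial_t$. For $(S,\mathcal E)=(1,0)$ we have $L_a=\partial_t^3$ and

$$Rg=g_{xxx}+g_{yyy}-\frac3rg_{yy}+\frac3{r^2}g_y-\frac{3\nu^2}{r^2}(g_x+g_y)+\frac{3\nu^2}{r^3}g .$$

Since $g_{xy}=-g_y/r-\nu^2g/r^2$, this equals $(\partial_x+\partial_y)^3g$. In both cases (3.4) follows from $(\partial_x+\partial_y)I_a=I_a\partial_t$. ∎

Let $\chi_1,\chi_2,\chi_3$ be any basis of solutions of the *separated equation* $L_a\chi=0$. Define

$$\mathbf g=(I_a\chi_1,I_a\chi_2,I_a\chi_3),\qquad \mathbf f=\frac ra\,\mathbf g_y,\qquad \Delta=\det(\mathbf f,\mathbf g,D_1\mathbf g),$$

$$\mathbf n=\frac{\mathbf f\times\mathbf g}{\sqrt\Delta},\qquad \mathbf X=\int\frac1\Delta\Big(\mathbf f\,\frac{dx}{w_1}+\mathbf g\,\frac{dy}{w_2}\Big). \tag{3.6}$$

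**Theorem 1.** *Let $a$ be admissible. Then $\Delta\not\equiv0$, the form in (3.6) is closed, and the following statements hold.*

1. *The function $\sqrt\Delta$ and the three components of $\sqrt\Delta\,\mathbf X$ form a basis of $\Psi_a$.*
2. *The three components of $\mathbf n$ and the function $\mathbf n\cdot\mathbf X$ form a basis of $\Psi_{-a}$.*
3. *If $2\nu\notin\mathbb Z$, the quadrature $\mathbf X$ is not needed: $\sqrt\Delta$ taken for $a=\nu$ and the components of $\mathbf n$ taken for $a=-\nu$ form a basis of $\Psi_\nu$.*

Parts 1 and 2 together cover every $\nu\ne0$.

**Proof.** Write $\mathbf g=r^a\mathbf G(x,y)$ and put $\mathbf G^*(x,y)=\mathbf G(y,x)$. By (3.5), $\mathbf f=-r^a\mathbf G^*$. With $N(x,y)=\det(\mathbf G,\mathbf G^*,\mathbf G_x)$ we obtain

$$\Delta=w_1r^{3a}N(x,y),\qquad \det(\mathbf f,\mathbf g,D_2\mathbf f)=w_2r^{3a}N(y,x).$$

The series for $\mathbf G^*$ is (3.2) with $(a)_k$ in place of $(a+1)_k$. Therefore

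$$\mathbf G^*-\mathbf G=-\frac{r}{2a+1}\Big(\boldsymbol\chi'+\frac r2\boldsymbol\chi''\Big)+O(r^3),\qquad \mathbf G_x=\frac{(a+1)\boldsymbol\chi'+\frac12(a+2)r\boldsymbol\chi''}{2a+1}+O(r^2),$$

and

$$N=-\frac{r^2}{2(2a+1)^2}\det(\boldsymbol\chi,\boldsymbol\chi',\boldsymbol\chi'')+O(r^3).$$

Hence $\Delta\not\equiv0$, and

$$\det(\mathbf f,\mathbf g,D_2\mathbf f)\big/\det(\mathbf f,\mathbf g,D_1\mathbf g)\to1\qquad(r\to0). \tag{3.7}$$

Suppose first that $2a\notin\mathbb Z$, and let $\nu$ be either of $\pm a$. By Propositions 2 and 3, the components of $\mathbf g$ span a three-dimensional subspace $\mathcal V_a\subset\Lambda^2\Psi_\nu$.

The monodromy of $\Psi_\nu$ around the diagonal has determinant 1, because $W$ is constant. It therefore preserves the wedge pairing on $\Lambda^2\Psi_\nu$. On $\mathcal V_a$ it acts as the scalar $e^{2\pi ia}$, whose square is not 1. So $\mathcal V_a$ is isotropic.

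There are two kinds of isotropic 3-spaces in $\Lambda^2\mathbb C^4$.

* The first kind is $\varphi\wedge\Psi_\nu$, and any basis of it has the form $\varphi\wedge\theta_k$. Its Wronskians are $f=\varphi^2D_1(\boldsymbol\theta/\varphi)$ and $g=\varphi^2D_2(\boldsymbol\theta/\varphi)$. They satisfy
$$\det(f,g,D_1g)=\det(f,g,D_2f)=\varphi^2W(\varphi,\theta_1,\theta_2,\theta_3).$$
* The second kind is $\Lambda^2\Psi'$ for a hyperplane $\Psi'$, and any basis of it has the form $\theta_2\wedge\theta_3,\ \theta_3\wedge\theta_1,\ \theta_1\wedge\theta_2$. Its Wronskians are $f=\boldsymbol\theta\times D_1\boldsymbol\theta$ and $g=\boldsymbol\theta\times D_2\boldsymbol\theta$. With $d=\det(\boldsymbol\theta,D_1\boldsymbol\theta,D_2\boldsymbol\theta)$ they satisfy
$$f\times g=d\,\boldsymbol\theta,\qquad \det(f,g,D_1g)=-\det(f,g,D_2f)=d^2.$$

For $\nu=a$ the Wronskians of $\mathcal V_a$ are $(\mathbf f,\mathbf g)$, and (3.7) forces the first kind. Rescaling $\varphi$ and $\boldsymbol\theta$ by mutually inverse constants, we make $W=1$. Then $\varphi^2=\Delta$ and $\boldsymbol\theta/\varphi=\mathbf X$. This proves the closedness and part 1.

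For $\nu=-a$ the Wronskians are $(-\mathbf f,\mathbf g)$, and (3.7) forces the second kind. Then $d^2=-\Delta$ and $\boldsymbol\theta=\pm i\,\mathbf n$. So the components of $\mathbf n$ lie in $\Psi_{-a}$, and

$$\det(\mathbf n,D_1\mathbf n,D_2\mathbf n)^2=\Delta. \tag{3.8}$$

The vector $D_i\mathbf X$ is parallel to $\mathbf n\times D_i\mathbf n$. Hence

$$D_i(\mathbf n\cdot\mathbf X)=D_i\mathbf n\cdot\mathbf X,\qquad D_i^2(\mathbf n\cdot\mathbf X)=D_i^2\mathbf n\cdot\mathbf X,$$

so $\mathbf n\cdot\mathbf X\in\Psi_{-a}$. If $\mathbf n\cdot(\mathbf X-\mathbf C)=0$ for a constant $\mathbf C$, then also $D_i\mathbf n\cdot(\mathbf X-\mathbf C)=0$. By (3.8) this would make $\mathbf X$ constant, which it is not. Part 2 follows.

In $\Lambda^2\Psi_\nu$ we now have $\mathcal V_\nu=\varphi\wedge\Psi_\nu$ and $\mathcal V_{-\nu}=\Lambda^2\Psi'$. These spaces have different monodromy eigenvalues, so they meet only in zero. Thus $\varphi\notin\Psi'$, which is part 3.

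There remains the case when $2a$ is a positive integer. Fix the Cauchy data of the $\chi_k$ and vary $a$. Near a point where $\Delta\ne0$, all our expressions are holomorphic in $a$. The closedness, equations (2.1), the identity $W(\sqrt\Delta,\sqrt\Delta\,\mathbf X)=1$ and (3.8) persist by continuity. Linear independence follows from the last two as before. ∎

**Remark.** For $\operatorname{Re}a>1$, inserting (3.1) in the determinant gives

$$\Delta=\frac{(1-a)\,w_1r^{2-3a}}{B(a+1,a)^3}\int_y^x\!\!\int_y^x\!\!\int_y^x\prod_{i<j}(t_j-t_i)\prod_{k=1}^3\chi_k(t_k)(x-t_k)^{a-2}(t_k-y)^{a-1}dt_k .$$

So the *square* of an eigenfunction is an integral transform of a product of three separated functions, with a kernel independent of $\alpha,e_1,e_2$.

## 4. The classical limit

Put $a=\nu$, replace $\hbar\partial_t$ by $p$ in $\hbar^3L_\nu$, and let $\hbar\to0$. The result is the cubic polynomial

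$$p^3S[t,t+\delta/p]-p\,E[t,t+\delta/p]. \tag{4.1}$$

For $t=\xi+\delta Y$ and $p=-1/(2Y)$ it equals $-p^3\Phi(\xi,Y)$. Thus (3.3) is a quantization of the curve (1.1).

**Proposition 4.** *Suppose that $S(t_0)\ne0$ and that the roots $p^{(k)}(t)$ of (4.1) are distinct and nonzero at $t_0$. Let $\hbar\to0$ so that $\nu\to+\infty$. For a suitable basis $\chi_k$ and generic $x,y$ near $t_0$, the form $\hbar\,d\log\sqrt\Delta$ tends to a branch of $d\tilde S$.*

**Proof.** Near a point where the characteristic roots are distinct, there is a basis

$$\chi_k=\big(A_k(t)+O(\hbar)\big)\exp\Big(\hbar^{-1}\!\int^tp^{(k)}dt\Big),\qquad A_k\ne0,$$

uniformly in a small disc [14, §26]. The phase of the integral $I_\nu\chi_k$ is

$$\int^tp^{(k)}dt+\frac\delta2\log\frac{(x-t)(t-y)}r .$$

For small $r$, in the variable $u=(t-y)/r$, this is a constant plus a small perturbation of $\frac\delta2\log u(1-u)$. Hence one nondegenerate saddle point $t_k$ near the midpoint determines the asymptotics. If $\Sigma_k$ is the critical value, then locally uniformly

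$$I_\nu\chi_k=C(\hbar)\big(C_k(x,y)+O(\hbar)\big)e^{\Sigma_k/\hbar},\qquad C_k\ne0 .$$

With $t^*=t+\delta/p^{(k)}$, the saddle point equation reads

$$\frac2{t^*-t}+\frac1{t-x}+\frac1{t-y}=0,$$

which is exactly (1.4). The $t_k$ are distinct because the $p^{(k)}$ are. So the numbers $z_k=(t_k-y)/(x-t_k)$ are distinct and close to 1. Since $z_k^2=(\xi_k-y)/(\xi_k-x)$, the three saddle points give all three roots $\xi_k$.

We have $\partial_x\Sigma_k=\delta z_k/(2r)$ and $\partial_y\Sigma_k=-\delta/(2rz_k)$. The leading coefficient of $\Delta$ is therefore a nonzero multiple of $\det(1,z_k,z_k^{-1})\ne0$. It follows that $\hbar\,d\log\sqrt\Delta\to\frac12\sum d\Sigma_k$.

Finally, put $\rho_1^2=\xi-x$, $\rho_2^2=\xi-y$, $\rho_1\rho_2=\delta Y$ at a saddle point. Then

$$p\,dt=-\frac{d\xi}{2Y}-\frac\delta2\,d\log Y,\qquad \frac{(x-t)(t-y)}{rY}=\delta\,\frac{\rho_1+\rho_2}{\rho_1-\rho_2}.$$

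Up to a constant, the logarithm of the last expression is $\operatorname{arctanh}\frac{\rho_1^2+\rho_2^2}{2\rho_1\rho_2}$. So $\frac12\Sigma_k$ is, up to a constant, the $k$-th term of (1.3). ∎

## 5. Separation with two points

We say that $H,K$ *separate in algebraic coordinates* if some open subset of the complex phase space has canonical coordinates $\lambda_1,\lambda_2,\mu_1,\mu_2$ such that the $\lambda_i$ are algebraic functions of $x,y,p_1,p_2$ and

$$\mu_i=\mu_i(\lambda_i,H,K),\qquad i=1,2.$$

The two functions on the right are arbitrary holomorphic functions. For $\delta=0$ one can take $\lambda_1=x$, $\lambda_2=y$.

In this section $S$ has degree six and distinct roots, $\alpha$ is arbitrary, and $\delta\ne0$. Denote by $\Gamma$ the cubic

$$\delta^2S[t,t^*]=4(\xi^2-\eta)(\alpha\eta+e_2\xi+e_1).$$

It meets the conic $\eta=\xi^2$ transversally at six points, which are the only base points as $e_1,e_2$ vary. By Bertini's theorem the general $\Gamma$ is smooth.

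The curve (1.1) is then a double cover $C\to\Gamma$ branched at these six points, with involution $\iota:Y\mapsto-Y$. Its Prym variety $\Pi$ has dimension 3. A basis of $\iota$-odd holomorphic differentials is [1]

$$(\omega_1,\omega_2,\omega_3)=(1,\xi,\eta)\,d\xi/\Phi_Y .$$

**Proposition 5.** *For almost all $(e_1,e_2)$ the abelian variety $\Pi$ is simple.*

**Proof.** Consider first the genus 3 curves $C_0:\ 4(\xi-\lambda)Y^2=S(\xi)$. Their Jacobians are simple for very general $\lambda$, by the following standard argument.

Loops of $\lambda$ around the roots of $S$ act on homology by transvections along six vanishing cycles. These cycles form a rational basis and have pairwise intersection numbers $\pm1$. A nonzero subspace invariant under nonzero powers of the transvections contains one of the cycles, and hence all of them. A proper abelian subvariety of the generic Jacobian would give a proper subspace invariant under a monodromy subgroup of finite index. So there is none.

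Fix such a $\lambda$, general enough that the line $(e_1,e_2)=\varepsilon^{-2}(-\lambda,1)$ contains smooth cubics. After the change $Y\to\varepsilon Y$, equation (1.1) on this line is holomorphic in $\varepsilon$ and becomes $C_0$ at $\varepsilon=0$.

Take a homology basis $\gamma_1,\dots,\gamma_6$ of $C_0$ lying in its affine part. The cycles $\gamma_j-\iota\gamma_j$ persist for small $\varepsilon$ with a nondegenerate intersection matrix, so they span $H_1(\Pi,\mathbb Q)$. The periods of $\omega_k/\varepsilon$ over them are holomorphic in $\varepsilon$. At $\varepsilon=0$ they form, up to a factor, a period matrix of $C_0$.

A three-dimensional complex torus fails to be simple exactly when the periods over some rational subspace of dimension $2k$, $k=1,2$, span a complex space of dimension at most $k$. These are countably many analytic conditions. None holds at $\varepsilon=0$, so some smooth member of our family has simple $\Pi$. The set of $(e_1,e_2)$ with smooth $C$ is connected. Therefore each condition holds only on a set of measure zero. ∎

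**Theorem 2.** *If $S$ has six distinct roots and $\delta\ne0$, then for every $\alpha$ the pair $H,K$ does not separate in algebraic coordinates.*

**Proof.** Suppose it does. Choose a general level $H=e_1$, $K=e_2$ that meets the given open set and has simple $\Pi$.

The eight choices of signs of the $Y_n$ in (1.3) give all sheets of this level, four for each value of $w_1w_2$ [1, Proposition 2]. The times $T_k=\partial\tilde S/\partial e_k$ of the two flows are local coordinates on it. Differentiation of (1.3) gives

$$dT_k=-\sum_n\omega_k(M_n),\qquad k=1,2 .$$

In the separating coordinates, $dT_1=h_1(\lambda_1)d\lambda_1+h_2(\lambda_2)d\lambda_2$ with $h_i=\partial\mu_i/\partial e_1$. The $h_i$ are algebraic, since $dT_1,\lambda_1,\lambda_2$ are.

Let $Z$ be a smooth projective surface with function field generated by $x,y,\xi_n,Y_n,\lambda_i,h_i$. Let $C_i$ be the smooth projective curve whose field is the algebraic closure of $\mathbb C(\lambda_i)$ in $\mathbb C(Z)$. After blowing up, we have morphisms $M_n:Z\to C$ and $\pi_i:Z\to C_i$. The general fibres of $\pi_i$ are irreducible.

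Define $\mathcal A=\sum(M_n-\iota M_n):Z\to\Pi$. Then

$$d\mathcal A=2\sum_{n=1}^3v_n\frac{d\xi_n}{\Phi_Y(M_n)},\qquad v_n=(1,\xi_n,\eta_n). \tag{5.1}$$

This map has rank 2, because $dT_1,dT_2$ are independent. By (5.1), the projectivized image of $d\mathcal A$ is the line (1.4), which we denote by $\ell$.

*Step 1: the surface $\mathcal A(Z)$ is a sum of two curves.* The form $dT_1$ is holomorphic on $Z$. A pole of $h_1d\lambda_1$ on $C_1$ would give $dT_1$ a pole along a component of a fibre of $\pi_1$ that dominates $C_2$. So $h_1d\lambda_1$ is holomorphic, and likewise $h_2d\lambda_2$.

Consider the classes in $H^1(\Pi,\mathbb Q)$ that $\mathcal A^*$ sends into $\pi_1^*H^1(C_1,\mathbb Q)+\pi_2^*H^1(C_2,\mathbb Q)$. They form a Hodge substructure whose complexification contains $\omega_1$. Since $\Pi$ is simple, this is all of $H^1(\Pi,\mathbb Q)$. Hence

$$d\mathcal A=\pi_1^*\boldsymbol\beta_1+\pi_2^*\boldsymbol\beta_2, \tag{5.2}$$

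where $\boldsymbol\beta_i$ is a holomorphic $\mathbb C^3$-valued form on $C_i$.

Let $\phi_i=[\boldsymbol\beta_i]:C_i\to\mathbb P^2$. At a general point of $Z$, the values of $\phi_1\pi_1$ and $\phi_2\pi_2$ are two distinct points of $\ell$. Neither $\phi_i$ is constant. Otherwise $\Pi$ would contain a curve with constant tangent direction, that is, a translate of an elliptic curve.

*Step 2: both $\phi_i$ map into $\Gamma$.* Suppose $\phi_1(C_1)\ne\Gamma$. Take a general $q\in C_1$ and put $z=\phi_1(q)\notin\Gamma$, $F_q=\pi_1^{-1}(q)$. Along $F_q$ the line $\ell$ passes through $z$. It does move, since $\mathcal A$ is not constant on $F_q$.

Call a line through a branch point *bad* if it is tangent to $\Gamma$ or contains a second branch point. There are finitely many bad lines, and the six branch points are not collinear. So only finitely many points of the plane are joined to all six by bad lines. Thus some line from $z$ to a branch point is not bad.

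A loop around this line, in the pencil of lines through $z$, replaces one $M_n$ by $\iota M_n$ and fixes the other two. Since $\Gamma$ is irreducible, the monodromy of the pencil is transitive on the three points of $\ell\cap\Gamma$. By conjugation it contains each of the three sign changes.

Consequently the unordered triples $\{M_1,M_2,M_3\}$ over the lines through $z$ form an irreducible curve. This curve is invariant under $\iota$ and is dominated by $F_q$. Therefore

$$\mathcal A(F_q)=-\mathcal A(F_q).$$

By (5.2), for $q'$ near $q$ we have $\mathcal A(F_{q'})=\mathcal A(F_q)+\tau$ with $\tau=\int_q^{q'}\boldsymbol\beta_1$. Both curves are symmetric, so $\mathcal A(F_q)$ is invariant under infinitely many translations $2\tau$. It is then a translate of an elliptic curve, contrary to the simplicity of $\Pi$. The same argument applies to $\phi_2$.

*Step 3: the contradiction.* By Step 2 we may number the points so that $\phi_1\pi_1=[v_1]$ and $\phi_2\pi_2=[v_2]$. On a general $F_q$ we have $d\xi_1=0$, and $d\mathcal A$ is parallel to $v_2$ by (5.2). Then (5.1) gives $d\xi_3=0$. So two points of $\ell$ are fixed along $F_q$, whereas we saw that $\ell$ moves. ∎

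## 6. The Clebsch and Schottky–Manakov tops

Completing squares in $\hat K$, we obtain

$$\frac{\hat K}{4\hbar^2}=\nabla_A^2-\nu^2\kappa-\frac{\nu^2-1}{40}\,\frac{S''(x)-S''(y)}r-\frac{\alpha}{4\hbar^2}(x+y), \tag{6.1}$$

where

$$\nabla_A^2=\frac1r\Big[\Big(D_1+\frac c2\Big)^2-\Big(D_2-\frac b2\Big)^2\Big],\qquad \kappa=\frac{S(x)-S(y)}{2r^3}-\frac{S'(x)+S'(y)}{4r^2}.$$

These are a magnetic Laplacian and the Gaussian curvature of the metric

$$r\Big(\frac{dx^2}{S(x)}-\frac{dy^2}{S(y)}\Big). \tag{6.2}$$

The connection has curvature $dA=\nu\kappa\,r\,dx\wedge dy/(w_1w_2)$, which is $\pm i\nu\kappa$ times the area form. For $\nu^2=1$ this was observed in [6]. If $S=c_4t^4+c_3t^3+\dots$, then $\kappa=-\frac12c_4(x+y)-\frac14c_3$.

**The Clebsch top.** For $S=-4(t-a_1)(t-a_2)(t-a_3)$, the metric (6.2) is that of the unit sphere $\sum\gamma_i^2=1$ in sphero-conical coordinates, and $x+y=\sum a_i(1-\gamma_i^2)$. So (6.1) describes a Dirac monopole of charge $\pm2\nu$ in a quadratic potential. This is the quantum Clebsch top [5].

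**The Schottky–Manakov top.** For spins $j_1,j_2$, one of the two quantum Hamiltonians is [7]

$$F\partial_{q_1}\partial_{q_2}-j_2F_{q_2}\partial_{q_1}-j_1F_{q_1}\partial_{q_2}+j_1j_2F_{q_1q_2}, \tag{6.3}$$

$$F=\alpha_1(q_1^2-1)(q_2^2-1)-\alpha_2(q_1^2+1)(q_2^2+1)+4\alpha_3q_1q_2 .$$

The metric $4\,dq_1dq_2/F$ has curvature $\kappa=\frac12F(\log F)_{q_1q_2}$. In this metric (6.3) equals $\nabla_A^2+(2j_1j_2+j_1+j_2)\kappa$, with

$$A=-j_1(\log F)_{q_1}dq_1-j_2(\log F)_{q_2}dq_2 .$$

Here $dA$ is $\pm i(j_1-j_2)\kappa$ times the area form. For generic $\alpha_i$, the Kowalewski variables bring the metric to the form (6.2) with a quartic $S$ [1, Proposition 3]. Comparing with (6.1), we see that (6.3) is $\hat K/(4\hbar^2)$, up to a gauge transformation and an additive constant, for

$$\nu=\pm(j_1-j_2),\qquad \alpha=\hbar^2c_4\Big[(j_1+j_2+1)^2-\frac{\nu^2-1}5\Big].$$

For either top, a linear combination of its two Hamiltonians has the same principal symbol as $\hat H$ [1]. The difference is an operator of order at most one that commutes with $\hat K$. Its vector part is a Killing field preserving the curvature and the potential, and hence $x+y$ (we take $\alpha\ne0$ in the Clebsch case). It then also preserves $|\nabla(x+y)|^2=(S(x)-S(y))/r$. These two functions are independent for $\deg S\ge3$, so the difference is a constant.

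Thus Theorem 1 with $a=|\nu|$ gives all joint eigenfunctions of the Clebsch top with any nonzero monopole charge, and of the Schottky–Manakov top with any unequal spins. In the remaining case $\nu=0$, system (2.1) is already separated.
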